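\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dder}{\overline{\nabla}}
\newcommand{\Cyl}{\mathrm{Cyl}_c(\Gamma)}
\newcommand{\grad}{\mathrm{grad}_{\Gamma}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\Ent}{\mathcal{E}\mathrm{nt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
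\numberwithin{equation}{section}

\title[EDP-convergence for population dynamics]{A short proof of EDP-convergence for measure-valued population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoeksema and Tse showed that the gradient structure of a reversible Bolker--Pacala--Dieckmann--Law model with bounded measurable rates converges, for large populations, to that of a Liouville equation. We give a short and elementary proof under the same assumptions. The total dissipation is a sum of four relative entropies, which control both the birth and the death flux by the linearly growing birth rate. All fluxes are therefore finite measures, and the lower bound reduces to the semicontinuity of relative entropy.

We also recover convergence of solutions and entropic propagation of chaos without a superposition principle. One inequality in the original statement, the lower bound for the dissipation potential taken alone, turns out to be false. We give a counterexample and prove the sharp replacement.
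\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Bolker--Pacala--Dieckmann--Law (BPDL) model, individuals produce offspring and die through pairwise competition. For large populations the rescaled empirical measure follows a non-local logistic equation, as Fournier and M\'el\'eard \cite{FM} proved by martingale methods. For reversible systems, limits of this kind can also be taken at the level of gradient structures, following Sandier and Serfaty \cite{SS}. See \cite{EFLS,MM} for finite state spaces and reaction networks, and \cite{PRST} for gradient structures of general jump processes.

Hoeksema and Tse \cite{HT} did this for the BPDL model with bounded measurable rates on a compact Polish space. Their main theorem is convergence in the sense of Energy-Dissipation Principles (EDP). Two later papers are close to it. In \cite{HHT} particles may also hop, but the birth rate and the death rate per particle are bounded, and their limits are continuous. In \cite{HLS} the method is applied to exchange-driven growth. Like \cite{HT}, both identify the limit through a superposition principle.

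This note gives a simpler proof of the convergence theorems of \cite{HT}. We take the definitions from that paper but none of its results. Beyond basic analysis, we use only the duality formulas recalled in Section \ref{ss:not}. All references to \cite{HT} concern the arXiv version of July 2022.

\medskip
\paragraph{\textbf{Outline}} We first describe the model and state the results. Sections \ref{s:fke} and \ref{s:edp} contain the whole proof of the main result, Theorem \ref{thm:main}. Its consequences for solutions are derived in Section \ref{s:li}. Appendix \ref{s:app} contains the counterexample.

\subsection{Population dynamics and the mean-field equation}

Let $\Gamma$ be the space of finite non-negative measures on a trait space $\calT$, with the narrow topology. We write $\|\cdot\|$ for the total variation norm, so that $\|\nu\|=\nu(\calT)$ on $\Gamma$.

\begin{assu}
The space $\calT$ is compact and Polish, $\gamma\in\Gamma$ is non-zero, and $c:\calT^2\to[0,\infty)$ is a bounded Borel function with $c(x,x)=0$ for all $x$.
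\end{assu}

The sets $\{\|\nu\|\le K\}$ are then compact, and $\Gamma$ is a locally compact Polish space. Under the detailed balance condition of \cite{HT}, the birth and death kernels are
\[
\kappa^+_\nu:=c_\nu\gamma,\qquad \kappa^-_\nu:=c_\nu\nu,\qquad\text{where}\quad c_\nu(x):=\int c(x,y)\,\nu(\dd y).
\]
For $n\in\N$ put $L_n(x_1,\dots,x_N):=\frac1n\sum_{i}\delta_{x_i}$, and let $\Gamma_n$ be the image of $\coprod_{N\ge1}\calT^N$ under $L_n$. The population jumps from $\nu\in\Gamma_n$ to $\nu\pm\frac1n\delta_x$ at rate $n\kappa^\pm_\nu(\dd x)$. For non-zero $\mu\in\Gamma$ we define the conditioned Poisson measures
\[
\pi_{n,\mu}:=\frac{1}{e^{n\|\mu\|}-1}\sum_{N\ge1}\frac{n^N}{N!}\mu^{\otimes N},\qquad \Pi_{n,\mu}:=(L_n)_\#\pi_{n,\mu},
\]
and write $\pi_n,\Pi_n$ when $\mu=\gamma$. The mean-field equation is
\begin{equation}\label{eq:mf}\tag{$\mathsf{MF}$}
\partial_t\nu_t=V[\nu_t],\qquad V[\nu]:=c_\nu(\gamma-\nu).
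\end{equation}
Its flow is denoted by $G_t$, see Lemma \ref{lm:flow}. The Liouville equation transports a law $\sfP\in\calP(\Gamma)$ along $V$.

\subsection{Gradient structures}

We treat the forward Kolmogorov equation of the population ($n\in\N$) and the Liouville equation ($n=\infty$) together. Let $\Cyl$ consist of the functions $F(\nu)=g(\langle f_0,\nu\rangle,\dots,\langle f_d,\nu\rangle)$ with $f_0=1$, $f_i\in C(\calT)$ and $g\in C_c^\infty(\R^{d+1})$, and put $\grad F(\nu,x):=\sum_i\partial_ig(\langle f_0,\nu\rangle,\dots,\langle f_d,\nu\rangle)f_i(x)$. Set $\Gamma_\infty:=\Gamma$ and
\begin{align*}
\dder^{n,\pm}F(\nu,x)&:=n\big(F(\nu\pm\tfrac1n\delta_x)-F(\nu)\big),& \sfT^{n,\pm}(\nu,x)&:=(\nu\pm\tfrac1n\delta_x,x),\\
\dder^{\infty,\pm}F&:=\pm\grad F,& \sfT^{\infty,\pm}&:=\mathrm{id}.
\end{align*}
For finite $n$, deaths take place on $E_n:=\{(\nu,x)\in\Gamma_n\times\calT:\|\nu\|\ge\frac2n,\ x\in\operatorname{supp}\nu\}$.

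\begin{defi}[Continuity equation]
Let $(\sfP_t)_{t\in[0,T]}\subset\calP(\Gamma_n)$ be narrowly continuous. Let $(\sfJ^\pm_t)$ be Borel families of non-negative Radon measures on $\Gamma_n\times\calT$ with $\int_0^T\!\int(1+\|\nu\|^2)^{-1}\dd\sfJ_t^\pm\,\dd t<\infty$, and with $\sfJ^-_t$ supported in $E_n$ if $n<\infty$. We write $(\sfP,\sfJ^\pm)\in\CE_n$ if
\begin{equation}\label{eq:ce}
\int F\,\dd(\sfP_t-\sfP_s)=\int_s^t\Big(\int\dder^{n,+}F\,\dd\sfJ_r^++\int\dder^{n,-}F\,\dd\sfJ^-_r\Big)\dd r
\end{equation}
for all $s\le t$ and all $F\in C_c(\Gamma_n)$ if $n<\infty$, respectively all $F\in\Cyl$ if $n=\infty$.
\end{defi}

Call $\sfP\in\calP(\Gamma_n)$ \emph{regular} if $\sfP\ll\Pi_n$ (for $n<\infty$), or if $\nu\ll\gamma$ for $\sfP$-a.e.\ $\nu$ (for $n=\infty$). The expected fluxes and their geometric means are
\[
\vartheta^\pm_\sfP(\dd\nu,\dd x):=\sfP(\dd\nu)\kappa_\nu^\pm(\dd x),\qquad \Theta_\sfP^{n,\pm}:=\sqrt{\vartheta_\sfP^\pm\cdot\sfT^{n,\mp}_\#\vartheta_\sfP^\mp}.
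\]

\begin{defi}
The free energies on $\calP(\Gamma)$ are
\[
\calF_n(\sfP):=\frac1{2n}\Ent(\sfP|\Pi_n),\qquad\calF_\infty(\sfP):=\frac12\int\Ent(\nu|\gamma)\,\sfP(\dd\nu).
\]
For $n\le\infty$, the dissipation potential and the Fisher information are
\[
\calR_n(\sfP,\sfJ^\pm):=\sum_\pm\Ent(\sfJ^\pm|\Theta^{n,\pm}_\sfP),\qquad
\calD_n(\sfP):=\begin{cases}\sum_\pm H^2(\vartheta_\sfP^\pm,\sfT^{n,\mp}_\#\vartheta_\sfP^\mp)&\text{if $\sfP$ is regular,}\\+\infty&\text{otherwise.}\end{cases}
\]
On curves in $\CE_n$ with $\calF_n(\sfP_0)<\infty$, the EDP-functional is
\[
\calI_n(\sfP,\sfJ^\pm):=\calF_n(\sfP_T)-\calF_n(\sfP_0)+\int_0^T\big(\calR_n(\sfP_t,\sfJ_t^\pm)+\calD_n(\sfP_t)\big)\dd t.
\]
Its zeros are called \emph{gradient-flow solutions}.
\end{defi}

\subsection{Convergence results}

Curves $(\sfP^n,\sfJ^{n,\pm})\in\CE_n$ \emph{converge} to $(\sfP,\sfJ^\pm)$ if $\sfP_t^n\to\sfP_t$ narrowly for every $t$, and $\sfJ_t^{n,\pm}\dd t\to\sfJ_t^\pm\dd t$ vaguely on $[0,T]\times\Gamma\times\calT$. Equicontinuity refers to the metric
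\[
W(\sfP,\sfP'):=\sup\Big\{\int F\,\dd(\sfP-\sfP'):F\in\Cyl,\ |\grad F|\le(1+\|\nu\|^2)^{-1}\Big\}.
\]
We omit the arguments of a functional when the curve is clear.

\begin{thm}[EDP-convergence, cf.\ {\cite[Theorems 1.8, 5.1, 5.5]{HT}}]\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The free energies $\calF_n$ are equicoercive and $\varGamma$-converge to $\calF_\infty$ in the narrow topology.
\item Suppose that $(\sfP^n,\sfJ^{n,\pm})\in\CE_n$ satisfy
\begin{equation}\label{eq:bounds}
\limsup_{n\to\infty}\calF_n(\sfP_0^n)<\infty,\qquad\limsup_{n\to\infty}\calI_n(\sfP^n,\sfJ^{n,\pm})<\infty.
\end{equation}
Then the curves $\sfP^n$ are $W$-equicontinuous, and a subsequence of $(\sfP^n,\sfJ^{n,\pm})$ converges to an element of $\CE_\infty$.
\item If \eqref{eq:bounds} holds and the curves converge to $(\sfP,\sfJ^\pm)\in\CE_\infty$, then $\liminf_n\calF_n(\sfP_t^n)\ge\calF_\infty(\sfP_t)$ for all $t$, and
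\begin{align}
\liminf_{n\to\infty}\int_0^T\calD_n\,\dd t&\ge\int_0^T\calD_\infty\,\dd t,\label{eq:liD}\\
\liminf_{n\to\infty}\int_0^T(\calR_n+\calD_n)\,\dd t&\ge\int_0^T(\calR_\infty+\calD_\infty)\,\dd t.\label{eq:liRD}
\end{align}
\item If $(\sfP^n,\sfJ^{n,\pm})\in\CE_n$ converge to $(\sfP,\sfJ^\pm)\in\CE_\infty$ and $\calF_n(\sfP^n_0)\to\calF_\infty(\sfP_0)<\infty$, then
\[
\liminf_{n\to\infty}\calI_n(\sfP^n,\sfJ^{n,\pm})\ge\calI_\infty(\sfP,\sfJ^\pm).
\]
\end{enumerate}
\end{thm}

\begin{remark}[A correction]
Theorem \ref{thm:main} differs from the original in one place. Instead of \eqref{eq:liRD}, \cite[Theorem 5.1]{HT} asserts that
\begin{equation}\label{eq:liR}
\liminf_{n\to\infty}\int_0^T\calR_n\,\dd t\ge\int_0^T\calR_\infty\,\dd t.
\end{equation}
Unless $c=0$ $\gamma^{\otimes2}$-a.e., there are well-prepared curves for which \eqref{eq:liR} is false (Theorem \ref{thm:counter}). The argument in \cite{HT} treats the integrand $\Upsilon(w,u,v)$ of $\calR_n$ as jointly convex, whereas $\Upsilon(0,u,v)=\sqrt{uv}$ is concave. The same example shows that \eqref{eq:liRD} is sharp, in that the weight of the Fisher information cannot be lowered below one. Inequality \eqref{eq:liR} does hold for a class of limits that includes gradient-flow solutions (Lemma \ref{lm:Rtrue}).
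\end{remark}

The two consequences drawn in \cite{HT} hold unchanged.

\begin{thm}[Convergence of solutions, cf.\ {\cite[Theorems 1.9, 5.3]{HT}}]\label{thm:sol}
Let $(\sfP^n,\sfJ^{n,\pm})\in\CE_n$ be gradient-flow solutions with $\sfP^n_0\to\bar\sfP$ narrowly and $\calF_n(\sfP_0^n)\to\calF_\infty(\bar\sfP)<\infty$. Put $\sfP_t:=(G_t)_\#\bar\sfP$. Then $(\sfP,\vartheta^\pm_\sfP)$ is the only gradient-flow solution in $\CE_\infty$ starting from $\bar\sfP$, the curves $(\sfP^n,\sfJ^{n,\pm})$ converge to it, and $\calF_n(\sfP^n_t)\to\calF_\infty(\sfP_t)$ for all $t\in[0,T]$.
\end{thm}

\begin{thm}[Propagation of chaos, cf.\ {\cite[Theorem 1.10]{HT}}]\label{thm:chaos}
Let $(\sfP^n,\sfJ^{n,\pm})\in\CE_n$ be gradient-flow solutions with $\sfP_0^n\to\delta_{\nu_0}$, where $C^{-1}\gamma\le\nu_0\le C\gamma$ for some $C\ge1$. If $\frac1n\Ent(\sfP^n_t|\Pi_{n,G_t\nu_0})\to0$ for $t=0$, then the same holds for all $t\in[0,T]$.
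\end{thm}

\subsubsection*{\textbf{Comments}}

As in \cite{HT}, we bound the free energy along curves, approximate $c$ by continuous kernels, and conclude by semicontinuity. The simplifications are the following.

First, we work throughout with the identity $2(\calR_n+\calD_n)=\calL+\calL^\dagger$, where $\calL$ is the relative entropy of the fluxes with respect to the expected fluxes and $\calL^\dagger$ is its time reversal. The identity itself is known. It appears as formal motivation in \cite[Appendix A]{HT}, in the tradition of \cite{MPR}, and related entropy balances are used for collision models in \cite{BBBO,BB}. The point here is that it compares \emph{both} fluxes with the birth rate, so the quadratic growth of the death rate never enters (Lemma \ref{lm:mass}). This removes the weighted flux estimates, the weighted total variation metric, the $\cosh$-type estimates for net fluxes, and the two-fold regularization in the chain rule.

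Second, the static part of the proof consists of two applications of the entropy inequality (Lemma \ref{lm:poisson}). They replace Mariani's theorems \cite{Mar} and the large-deviation estimate from \cite{HHMT}. The first is the usual device behind Cram\'er's upper bound. The second uses Hoeffding's grouping into disjoint pairs \cite{Hoe}, which also underlies the estimate from \cite{HHMT}.

Third, finite fluxes allow us to test the limit equation with functions of finitely many cell masses. Theorems \ref{thm:sol} and \ref{thm:chaos} then need neither a superposition principle nor a gradient structure for \eqref{eq:mf}. The well-posedness of gradient-flow solutions at fixed $n$ is a separate result \cite[Theorem 1.6]{HT}, which we neither use nor reprove.

\subsection{Notation}\label{ss:not}

Let $\phi(s):=s\log s-s+1$. Put $\phi(p|q):=q\,\phi(p/q)$ for $q>0$, $\phi(0|0):=0$, and $\phi(p|0):=\infty$ for $p>0$. In pointwise formulas we identify measures with their densities with respect to a common dominating measure. Thus $\Ent(\mu|\sigma):=\int\phi(\mu|\sigma)$ and $H^2(\mu,\sigma):=\frac12\int(\sqrt\mu-\sqrt\sigma)^2$.

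For non-negative Radon measures on a locally compact Polish space we have the classical formulas
\begin{equation}\label{eq:dual}
\begin{aligned}
\Ent(\mu|\sigma)&=\sup_{w\in C_c}\Big\{\int w\,\dd\mu-\int(e^w-1)\,\dd\sigma\Big\},\\
2H^2(\mu,\sigma)&=\sup_{w\in C_c}\Big\{\int(1-e^w)\,\dd\mu+\int(1-e^{-w})\,\dd\sigma\Big\}.
\end{aligned}
\end{equation}
Both functionals are therefore jointly convex and vaguely lower semicontinuous. For Borel $w\ge0$ we have Young's inequality and the entropy inequality:
\begin{align}
\int w\,\dd\mu&\le\Ent(\mu|\sigma)+\int(e^w-1)\,\dd\sigma,\label{eq:young}\\
\int w\,\dd\mu&\le\Ent(\mu|\sigma)+\log\int e^w\,\dd\sigma\qquad\text{if $\|\mu\|=\|\sigma\|=1$.}\label{eq:gibbs}
\end{align}
In particular, $\|\nu\|\le\Ent(\nu|\gamma)+2\|\gamma\|$ on $\Gamma$.

Finally, for $s\in\R$ let $\ell_m(s):=\log((s\vee e^{-m})\wedge e^m)$ and $\phi_m(s):=\int_1^s\ell_m$. Then $\phi_m$ is $C^1$ and Lipschitz, and $0\le\phi_m\uparrow\phi$ on $[0,\infty)$.

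\section{Forward Kolmogorov equation}\label{s:fke}

Let $n\le\infty$ and $(\sfP,\sfJ^\pm)\in\CE_n$. We label each transition by the smaller of its two configurations, and set at each time
\[
a:=\vartheta_\sfP^+,\qquad b:=\sfT^{n,-}_\#\vartheta^-_\sfP,\qquad j:=\sfJ^+,\qquad k:=\sfT^{n,-}_\#\sfJ^-.
\]
For finite $n$, the measure $\vartheta_\sfP^-$ is carried by $E_n$ because $c(x,x)=0$, and $\sfT^{n,-}:E_n\to\Gamma_n\times\calT$ is a homeomorphism with inverse $\sfT^{n,+}$. Hence, for all $n\le\infty$ and regular $\sfP$,
\begin{equation}\label{eq:RD}
\calR_n=\Ent(j|\sqrt{ab})+\Ent(k|\sqrt{ab}),\qquad\calD_n=2H^2(a,b).
\end{equation}
The continuity equation becomes
\begin{equation}\label{eq:ce2}
\int F\,\dd(\sfP_t-\sfP_s)=\int_s^t\!\int\dder^{n,+}F\,\dd(j_r-k_r)\,\dd r.
\end{equation}
The Lagrangian and its time reversal are
\[
\calL:=\Ent(j|a)+\Ent(k|b),\qquad\calL^\dagger:=\Ent(j|b)+\Ent(k|a).
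\]
The aim of this section is the following balance, which is proved in Section \ref{ss:var}.

\begin{thm}\label{thm:balance}
Let $n<\infty$ and $(\sfP,\sfJ^\pm)\in\CE_n$, with $\calF_n(\sfP_0)<\infty$ and $\calI_n<\infty$. Then for all $t\in[0,T]$,
\begin{equation}\label{eq:balance}
\calF_n(\sfP_t)-\calF_n(\sfP_0)+\int_0^t(\calR_n+\calD_n)\,\dd r=\int_0^t\calL\,\dd r.
\end{equation}
In particular $\calI_n=\int_0^T\calL\,\dd t\ge0$, with equality if and only if $\sfJ^\pm_t=\vartheta^\pm_{\sfP_t}$ for a.e.\ $t$.
\end{thm}

\subsection{A priori estimates}

Both lemmas in this subsection hold for all $n\le\infty$.

\begin{lm}\label{lm:four}
If $\sfP$ is regular, then
\begin{equation}\label{eq:sum}
2(\calR_n+\calD_n)=\calL+\calL^\dagger.
\end{equation}
If this quantity is finite, then $\xi:=\log(b/a)$ is finite $(j+k)$-a.e., and
\begin{equation}\label{eq:diff}
\int|\xi|\,\dd|j-k|\le\calL+\calL^\dagger,\qquad\int\xi\,\dd(j-k)=\calL-\calL^\dagger.
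\end{equation}
\end{lm}

\begin{proof}
For all numbers $p,a,b\ge0$ we have, in $[0,\infty]$,
\[
2\phi(p|\sqrt{ab})+(\sqrt a-\sqrt b)^2=\phi(p|a)+\phi(p|b).
\]
Adding the cases $p=j$ and $p=k$ and integrating gives \eqref{eq:sum}. If the result is finite, then $j=k=0$ a.e.\ on $\{ab=0\}$. So \eqref{eq:diff} follows from the identity
\[
(j-k)\log(b/a)=\phi(j|a)+\phi(k|b)-\phi(j|b)-\phi(k|a),
\]
whose left-hand side is read as zero where $j=k=0$.
\end{proof}

\begin{lm}[Finite fluxes]\label{lm:mass}
Let $(\sfP,\sfJ^\pm)\in\CE_n$ satisfy $\int\|\nu\|\,\dd\sfP_0\le B$ and $\int_0^T(\calL+\calL^\dagger)\,\dd t\le B$. Put $M:=\|c\|_\infty\|\gamma\|$ and $C:=2Be^{2MT}$. Then for all $t$ and all Borel sets $I\subset[0,T]$,
\[
\int\|\nu\|\,\dd\sfP_t\le C,\qquad\int_I\big(\|\sfJ_r^+\|+\|\sfJ_r^-\|\big)\dd r\le\omega(|I|),
\]
where $\omega(s):=\inf_{\beta>0}(B+2MCe^\beta s)/\beta$ tends to $0$ as $s\to0$.
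\end{lm}

\begin{proof}
Fix a smooth concave function $\rho$ with $\rho(s)=s$ on $[0,1]$ and $\rho$ constant on $[2,\infty)$. Put $F_K(\nu):=K\rho(\|\nu\|/K)$ and $\chi_K(\nu):=\rho'(\|\nu\|/K)$. Up to an additive constant, $F_K$ belongs to $\Cyl$. Concavity gives
\[
0\le\dder^{n,+}F_K\le\chi_K\le1,\qquad\chi_K(\nu)\|\nu\|\le F_K(\nu)\le\|\nu\|.
\]
Since $\|\kappa^+_\nu\|\le M\|\nu\|$ and $e^s-1\le2s$ on $[0,1]$, inequality \eqref{eq:young} yields
\[
\int\dder^{n,+}F_K\,\dd(j-k)\le\int\chi_K\,\dd j\le\Ent(j|a)+2\int\chi_K\,\dd a\le\calL+2M\int F_K\,\dd\sfP.
\]
By \eqref{eq:ce2} and Gronwall's lemma, $\int F_K\,\dd\sfP_t\le C$. Letting $K\to\infty$ gives the first bound, and hence $\|a\|\le MC$. Now \eqref{eq:young} with $w=\beta$ shows that
\[
\beta(\|j\|+\|k\|)\le\Ent(j|a)+\Ent(k|a)+2e^\beta\|a\|\le\calL+\calL^\dagger+2MCe^\beta.
\]
Integrating over $I$ gives the second bound.
\end{proof}

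\subsection{Variational characterization}\label{ss:var}

Reversibility enters through the following instance of Mecke's formula.

\begin{lm}\label{lm:db}
Let $n<\infty$ and $\sfP=U\Pi_n$. Then $a=U(\nu)\,\vartheta^+_{\Pi_n}$ and $b=U(\nu+\frac1n\delta_x)\,\vartheta^+_{\Pi_n}$.
\end{lm}

\begin{proof}
The formula for $a$ is its definition. Let $w\ge0$ be Borel. One-particle configurations do not contribute to $\int w\,\dd b=\int w\circ\sfT^{n,-}\,\dd\vartheta_\sfP^-$. By symmetry, those with $N+1\ge2$ particles contribute
\[
\frac1{e^{n\|\gamma\|}-1}\,\frac{n^{N+1}}{(N+1)!}\,\frac{N+1}{n}\int_{\calT^N}\!\int_\calT w(\nu,x)\,U(\nu+\tfrac1n\delta_x)\,c_{\nu+\frac1n\delta_x}(x)\,\gamma(\dd x)\,\gamma^{\otimes N}(\dd\mathbf x),
\]
where $\nu=L_n(\mathbf x)$. The prefactor is the coefficient of $\gamma^{\otimes N}$ in $\pi_n$, and $c_{\nu+\frac1n\delta_x}(x)=c_\nu(x)$. Summing over $N\ge1$ proves the claim.
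\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balance}]
We have $\int_0^T(\calR_n+\calD_n)\,\dd t<\infty$. So $\sfP_r$ is regular for a.e.\ $r$, and $\calL+\calL^\dagger$ is integrable in time by \eqref{eq:sum}. Also $\int\|\nu\|\,\dd\sfP_0<\infty$ by \eqref{eq:gibbs}. Thus Lemma \ref{lm:mass} applies, and
\[
\int F\,\dd\sigma_r:=\int\dder^{n,+}F\,\dd(j_r-k_r),\qquad\text{$F$ bounded and Borel,}
\]
defines signed measures with $\int_0^T\|\sigma_r\|\,\dd r<\infty$. By \eqref{eq:ce2}, $\sfP_t=\sfP_0+\int_0^t\sigma_r\,\dd r$.

If $\sfP_r(Z)=0$, then $\{\nu\in Z\}$ is $a_r$-null and $\{\nu+\frac1n\delta_x\in Z\}$ is $b_r$-null. For a.e.\ $r$, the measure $j_r+k_r$ is absolutely continuous with respect to both $a_r$ and $b_r$, and so $\sigma_r\ll\sfP_r\ll\Pi_n$. Let $v$ be the density of $\sigma_r\,\dd r$ with respect to $\Pi_n\otimes\dd r$. Then $U_t:=\dd\sfP_0/\dd\Pi_n+\int_0^tv_r\,\dd r$ is a density of $\sfP_t$, and $t\mapsto U_t(\nu)$ is absolutely continuous for $\Pi_n$-a.e.\ $\nu$.

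We truncate the entropy as in \cite{PRST,HT}. The one-variable chain rule and Fubini's theorem give
\[
\frac1n\int\big(\phi_m(U_t)-\phi_m(U_0)\big)\dd\Pi_n=\int_0^t\!\int\Big(\ell_m\big(U_r(\nu+\tfrac1n\delta_x)\big)-\ell_m\big(U_r(\nu)\big)\Big)\dd(j_r-k_r)\,\dd r.
\]
By Lemma \ref{lm:db}, $(j_r+k_r)$-a.e.\ the integrand on the right is bounded by $|\xi_r|$ in modulus and tends to $\xi_r$ as $m\to\infty$. Monotone convergence on the left, and \eqref{eq:diff} with dominated convergence on the right, yield
\begin{equation}\label{eq:chain}
2\calF_n(\sfP_t)-2\calF_n(\sfP_0)=\int_0^t(\calL-\calL^\dagger)\,\dd r.
\end{equation}
Adding the time integral of \eqref{eq:sum} gives \eqref{eq:balance}.
\end{proof}

\section{EDP convergence}\label{s:edp}

We now prove Theorem \ref{thm:main}. Two estimates for Poisson measures give the convergence of the free energies and of the expected fluxes. The rest then follows from Section \ref{s:fke}. All arguments apply equally along subsequences.

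\subsection{Uniform estimates}

Put $z:=1-e^{-\|\gamma\|}$, so that $e^{n\|\gamma\|}-1\ge ze^{n\|\gamma\|}$ for all $n\ge1$. For a bounded Borel function $f$ on $\calT$, let $\Phi_f(\nu):=\langle f,\nu\rangle-\langle e^f-1,\gamma\rangle$.

\begin{lm}\label{lm:poisson}
Let $n<\infty$ and $\calF_n(\sfP)<\infty$. For bounded Borel functions $f_1,\dots,f_m$ on $\calT$ and $h\ge0$ on $\calT^2$,
\begin{align}
\int\max\{0,\Phi_{f_1},\dots,\Phi_{f_m}\}\,\dd\sfP&\le2\calF_n(\sfP)+\frac1n\log\frac{m+1}z,\label{eq:one}\\
\int\frac{\langle h,\nu^{\otimes2}\rangle}{\|\nu\|}\,\dd\sfP&\le4\calF_n(\sfP)+\frac{2\langle e^h-1,\gamma^{\otimes2}\rangle}{\|\gamma\|}+\frac{\|h\|_\infty-2\log z}n.\label{eq:two}
\end{align}
\end{lm}

\begin{proof}
Summing the exponential series gives
\[
\int e^{n\langle f,\nu\rangle}\,\dd\Pi_n=\frac{e^{n\langle e^f,\gamma\rangle}-1}{e^{n\|\gamma\|}-1},\qquad\text{hence}\qquad\int e^{n\Phi_f}\,\dd\Pi_n\le\frac1z.
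\]
The exponential of a maximum is at most the sum of the exponentials, so \eqref{eq:one} follows from \eqref{eq:gibbs}.

For \eqref{eq:two}, write $\sfP=U\Pi_n$ and $p:=(U\circ L_n)\pi_n$. Then $p$ is invariant under permutations of the particles, $(L_n)_\#p=\sfP$, and $\Ent(p|\pi_n)=2n\calF_n(\sfP)$. Put
\[
S(x_1,\dots,x_N):=\sum_{i\le N/2}h(x_{2i-1},x_{2i}),\qquad q:=\frac{\langle e^h,\gamma^{\otimes2}\rangle}{\|\gamma\|^2}\ge1.
\]
The pairs are disjoint, so $\int e^S\dd\gamma^{\otimes N}\le(q\|\gamma\|)^N$ and $\int e^S\dd\pi_n\le e^{n\|\gamma\|(q-1)}/z$. By \eqref{eq:gibbs},
\[
\int S\,\dd p\le2n\calF_n(\sfP)+n\|\gamma\|(q-1)-\log z.
\]
On the left we may replace $S$ by its average over permutations. Since $\lfloor N/2\rfloor\ge(N-1)/2$, this average is at least
\[
\frac1{2N}\sum_{i\ne i'}h(x_i,x_{i'})\ge\frac n2\,\frac{\langle h,\nu^{\otimes2}\rangle}{\|\nu\|}-\frac{\|h\|_\infty}2,\qquad\nu=L_n(x_1,\dots,x_N).
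\]
Multiplying by $2/n$ gives \eqref{eq:two}.
\end{proof}

\subsection{\texorpdfstring{$\varGamma$}{Gamma}-convergence of the free energies}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Taking $m=1$ and $f_1=1$ in \eqref{eq:one} gives
\begin{equation}\label{eq:moment}
\int\|\nu\|\,\dd\sfP\le2\calF_n(\sfP)+2\|\gamma\|+\log(2/z),
\end{equation}
which implies equicoercivity by Prokhorov's theorem.

Let $\sfP^n\to\sfP$ narrowly, and let $(f_i)$ be dense in $C(\calT)$. The integrand in \eqref{eq:one} is then continuous and non-negative, so its $\sfP$-integral is at most $\liminf_n2\calF_n(\sfP^n)$. By \eqref{eq:dual}, it increases to $\Ent(\nu|\gamma)$ as $m\to\infty$. This proves the lower bound.

For the upper bound, let $\mu=u\gamma\ne0$ have finite entropy, and put $z_\mu:=1-e^{-n\|\mu\|}$. By the definition of $\Pi_{n,\mu}$,
\begin{equation}\label{eq:density}
\frac1n\log\frac{\dd\Pi_{n,\mu}}{\dd\Pi_n}(\nu)=\langle\log u,\nu\rangle-\|\mu\|+\|\gamma\|+\frac1n\log\frac{z_\gamma}{z_\mu}.
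\end{equation}
The mean of $\Pi_{n,\mu}$ is $\mu/z_\mu$, and $\langle\log u,\mu\rangle=\Ent(\mu|\gamma)+\|\mu\|-\|\gamma\|$. Integrating \eqref{eq:density} therefore gives
\begin{equation}\label{eq:rec}
2\calF_n(\Pi_{n,\mu})\le\Ent(\mu|\gamma)+(z_\mu^{-1}-1)\big(\Ent(\mu|\gamma)+\|\mu\|+1\big).
\end{equation}
Given $\sfP$ with $\calF_\infty(\sfP)<\infty$, define
\[
\sfP^n:=\int\Pi_{n,\nu_n}\,\sfP(\dd\nu),\qquad\nu_n:=(1-n^{-1/2})\nu+n^{-1/2}\gamma.
\]
Then $z_{\nu_n}\ge1-e^{-\sqrt n\|\gamma\|}\to1$, $\Ent(\nu_n|\gamma)\le\Ent(\nu|\gamma)$, and $\|\nu_n\|\le\Ent(\nu|\gamma)+2\|\gamma\|$. By convexity and \eqref{eq:rec}, $\limsup_n\calF_n(\sfP^n)\le\calF_\infty(\sfP)$.

It remains to check that $\sfP^n\to\sfP$. The measure $\Pi_{n,\nu_n}$ is a rescaled Poisson law conditioned on an event of probability $z_{\nu_n}\to1$. Before conditioning, $\langle f,\cdot\rangle$ has mean $\langle f,\nu_n\rangle$ and variance $\langle f^2,\nu_n\rangle/n$. Hence $\Pi_{n,\nu_n}\to\delta_\nu$ for every $\nu$, and dominated convergence concludes the proof.
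\end{proof}

\subsection{Convergence of the expected fluxes}

Given Borel kernels $c^l$ with
\begin{equation}\label{eq:cl}
0\le c^l\le\|c\|_\infty,\qquad c^l\to c\quad\text{$\gamma^{\otimes2}$-a.e.,}
\end{equation}
we measure the error by $e_l(\nu):=\langle|c-c^l|,(\gamma+\nu)\otimes\nu\rangle$. These functions are uniformly bounded on sets of bounded mass, and $e_l(\nu)\to0$ whenever $\nu\ll\gamma$.

\begin{lm}\label{lm:flux}
Let $\sfP^n\to\sfP$ narrowly, with $E:=\sup_n\calF_n(\sfP^n)<\infty$. Then $\vartheta^+_{\sfP^n}\to\vartheta^+_\sfP$ and $\sfT^{n,-}_\#\vartheta^-_{\sfP^n}\to\vartheta^-_\sfP$ vaguely.
\end{lm}

\begin{proof}
Choose continuous kernels $c^l$ satisfying \eqref{eq:cl}, and let $w\in C_c(\Gamma\times\calT)$ be supported in $\{\|\nu\|\le K\}$. For $0<\|\nu\|\le K$,
\[
e_l(\nu)\le\frac{\langle h_l,\nu^{\otimes2}\rangle}{\|\nu\|},\qquad h_l(x,y):=K|c-c^l|(x,y)+\int|c-c^l|(x',y)\,\gamma(\dd x').
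\]
The $h_l$ are uniformly bounded and tend to zero $\gamma^{\otimes2}$-a.e. So \eqref{eq:two} with $h=\beta h_l$ gives
\[
\limsup_{l\to\infty}\limsup_{n\to\infty}\int_{\|\nu\|\le K}e_l\,\dd\sfP^n\le\frac{4E}\beta\qquad\text{for every }\beta>0,
\]
and the left-hand side vanishes. Also $\int_{\|\nu\|\le K}e_l\,\dd\sfP\to0$, since $\sfP$ is regular by Theorem \ref{thm:main}(i).

Replacing $c$ by $c^l$ turns $\nu\mapsto\int w(\nu,x)\,\kappa^\pm_\nu(\dd x)$ into a function in $C_c(\Gamma)$, and changes it by at most $\|w\|_\infty e_l(\nu)1_{\|\nu\|\le K}$. Therefore $\int w\,\dd\vartheta^\pm_{\sfP^n}\to\int w\,\dd\vartheta^\pm_\sfP$.

Finally, $w\circ\sfT^{n,-}-w$ tends to zero uniformly on $E_n$ by uniform continuity. It vanishes outside $\{\|\nu\|\le K+1\}$, a set of $\vartheta^-_{\sfP^n}$-measure at most $\|c\|_\infty(K+1)^2$. So the shift does not affect the limit.
\end{proof}

\subsection{Proof of the main result}

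\begin{proof}[Proof of Theorem \ref{thm:main}(ii)--(iv)]
\emph{(ii)} Each curve in $\CE_n$ is $W$-continuous by \eqref{eq:ce}, so we may discard finitely many $n$. Theorem \ref{thm:balance} and \eqref{eq:bounds} then give a constant $E$ with
\begin{equation}\label{eq:E}
\calF_n(\sfP^n_t)+\int_0^t(\calR_n+\calD_n)\,\dd r\le\calF_n(\sfP_0^n)+\calI_n\le E\qquad\text{for all $n$ and $t$.}
\end{equation}
By \eqref{eq:sum} and \eqref{eq:moment}, Lemma \ref{lm:mass} applies with $B$ independent of $n$. Since $|\dder^{n,+}F|\le\|\grad F\|_\infty$, we obtain
\[
\Big|\int F\,\dd(\sfP^n_t-\sfP^n_s)\Big|\le\|\grad F\|_\infty\,\omega(|t-s|)\qquad\text{for }F\in\Cyl.
\]
In particular $W(\sfP^n_t,\sfP^n_s)\le\omega(|t-s|)$.

All $\sfP_t^n$ lie in one narrowly compact set. By the Stone--Weierstrass theorem $\Cyl$ is dense in $C_0(\Gamma)$, so countably many of the maps $\sfP\mapsto\int F\,\dd\sfP$ generate the topology of this set. The Arzel\`a--Ascoli theorem gives a subsequence and a narrowly continuous curve $\sfP$ with $\sfP_t^n\to\sfP_t$ for all $t$.

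The measures $\sfJ^{n,\pm}_t\dd t$ have mass at most $\omega(T)$, so they converge vaguely along a further subsequence. For relatively open $I\subset[0,T]$, the limits give mass at most $\omega(|I|)$ to $I\times\Gamma\times\calT$. Their time marginals are thus absolutely continuous, and they disintegrate as $\sfJ_t^\pm\dd t$ with $\int_0^T\|\sfJ^\pm_t\|\,\dd t<\infty$. Single times carry no mass, so the vague convergence also holds on every time interval $[s,t]$.

For $F\in\Cyl$ we have $\grad F\in C_c(\Gamma\times\calT)$, and $\dder^{n,\pm}F=\pm\grad F+O(1/n)$ uniformly by Taylor's theorem. Hence \eqref{eq:ce} passes to the limit, and $(\sfP,\sfJ^\pm)\in\CE_\infty$.

\emph{(iii)} The inequality for the free energies is part of (i). Together with \eqref{eq:E}, it shows that all $\sfP_t^n$ and $\sfP_t$ are regular. Write $\mathbf a^n:=a^n_t\,\dd t$ and $\mathbf a:=a_t\,\dd t$, and likewise for $b,j,k$.

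By Lemma \ref{lm:flux} and dominated convergence in time, $\mathbf a^n\to\mathbf a$ and $\mathbf b^n\to\mathbf b$ vaguely. By assumption $\mathbf j^n\to\mathbf j$. Also $\mathbf k^n\to\mathbf k$, because the masses are bounded and, as above, the shift does not affect the limit. By \eqref{eq:RD} and \eqref{eq:sum},
\begin{align*}
\int_0^T\calD_n\,\dd t&=2H^2(\mathbf a^n,\mathbf b^n),\\
2\int_0^T(\calR_n+\calD_n)\,\dd t&=\Ent(\mathbf j^n|\mathbf a^n)+\Ent(\mathbf k^n|\mathbf b^n)+\Ent(\mathbf j^n|\mathbf b^n)+\Ent(\mathbf k^n|\mathbf a^n),
\end{align*}
and the same formulas hold for the limit curve. Every term on the right is vaguely lower semicontinuous by \eqref{eq:dual}. This proves \eqref{eq:liD} and \eqref{eq:liRD}.

\emph{(iv)} We may assume that $\liminf_n\calI_n<\infty$ and pass to a subsequence that attains it. Then \eqref{eq:bounds} holds. The claim follows by adding \eqref{eq:liRD} to the inequality for $\calF_n(\sfP^n_T)$.
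\end{proof}

\section{Liouville equation and convergence of solutions}\label{s:li}

To deduce Theorems \ref{thm:sol} and \ref{thm:chaos}, we have to identify the zeros of $\calI_\infty$.

\begin{thm}\label{thm:li}
Let $(\sfP,\sfJ^\pm)\in\CE_\infty$, with $\calF_\infty(\sfP_0)<\infty$ and $\calI_\infty<\infty$. Then \eqref{eq:balance} holds with $n=\infty$ at every $t$ with $\calF_\infty(\sfP_t)<\infty$. In particular $\calI_\infty\ge0$. If $\calI_\infty=0$, then $\sfJ_t^\pm=\vartheta_{\sfP_t}^\pm$ for a.e.\ $t$, and $\sfP_t=(G_t)_\#\sfP_0$ for all $t$.
\end{thm}

The proof is given in Section \ref{ss:livar}, after the construction of the flow.

\subsection{Strong solutions}

\begin{lm}\label{lm:flow}
For each $\nu\in\Gamma$, equation \eqref{eq:mf} has a unique solution $G_t\nu$ in $(\Gamma,\|\cdot\|)$ starting from $\nu$. The map $G_t$ is Borel, and
\begin{equation}\label{eq:flow}
G_t\nu=e^{-\tau_t}\nu+(1-e^{-\tau_t})\gamma
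\end{equation}
for a bounded function $\tau_t\ge0$ on $\calT$ depending on $\nu$. The same is true for any Borel kernel with values in $[0,\|c\|_\infty]$. The flows $G',G''$ of two such kernels $c',c''$ satisfy
\begin{equation}\label{eq:stab}
\|G'_t\nu-G''_t\eta\|\le C_K\Big(\|\nu-\eta\|+\big\langle|c'-c''|,(\nu+\gamma)^{\otimes2}\big\rangle\Big)
\end{equation}
for $t\le T$ and $\|\nu\|,\|\eta\|\le K$, where $C_K$ depends only on $K,T,\|c\|_\infty$ and $\|\gamma\|$.
\end{lm}

\begin{proof}
Consider the equation
\[
\tau_t(x)=\int_0^t\big\langle c(x,\cdot),\,e^{-\tau_s}\nu+(1-e^{-\tau_s})\gamma\big\rangle\,\dd s.
\]
On non-negative bounded Borel functions $\tau_s$, the integrand is non-negative and globally Lipschitz in the supremum norm. So the Picard iterates starting from zero converge, and they are jointly Borel in $(t,\nu,x)$. Differentiating shows that \eqref{eq:flow} solves \eqref{eq:mf}.

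The field $V$ is Lipschitz in total variation on sets of bounded mass. For $0\le\mu\le\nu+\gamma$, the fields of $c'$ and $c''$ satisfy $\|V'[\mu]-V''[\mu]\|\le2\langle|c'-c''|,(\nu+\gamma)^{\otimes2}\rangle$. Since $0\le G'_t\nu\le\nu+\gamma$, Gronwall's lemma gives uniqueness and \eqref{eq:stab}.
\end{proof}

\subsection{Variational characterization}\label{ss:livar}

\begin{proof}[Proof of Theorem \ref{thm:li}]
\emph{Test functions.} As in the proof of Theorem \ref{thm:balance}, $\sfP_r$ is regular for a.e.\ $r$ and $\calL+\calL^\dagger$ is integrable. Moreover $\int\|\nu\|\,\dd\sfP_0\le2\calF_\infty(\sfP_0)+2\|\gamma\|$. By Lemma \ref{lm:mass}, the first moments are bounded and the fluxes have finite total mass.

By mollification, cut-off and dominated convergence, \eqref{eq:ce2} therefore holds for $F=g(\langle f_1,\nu\rangle,\dots,\langle f_d,\nu\rangle)$ whenever $g\in C^1$ has bounded gradient and $f_i\in C(\calT)$. The identity is stable under bounded pointwise limits of each $f_i$, so it extends to bounded Borel $f_i$. Approximating by sums of products, we may also take $g\in C_c^1([0,T]\times\R^d)$, with the usual extra term $\int\!\!\int\partial_rF\,\dd\sfP_r\,\dd r$.

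Fix nested finite Borel partitions $\calA_l$ of $\calT$ whose mesh tends to zero. The cell masses $\nu(A)$, $A\in\bigcup_l\calA_l$, generate the Borel $\sigma$-algebra of $\Gamma$.

\emph{The balance.} Let $u^l_\nu:=\nu(A)/\gamma(A)$ on each $A\in\calA_l$ with $\gamma(A)>0$. If $\nu\ll\gamma$, martingale convergence gives $u_\nu^l\to u_\nu:=\dd\nu/\dd\gamma$, both $\gamma$-a.e.\ and in $L^1(\gamma)$. Apply \eqref{eq:ce2} to $F(\nu)=\int\phi_m(u^l_\nu)\,\dd\gamma$, whose gradient is $\ell_m(u^l_\nu(x))$ for $\gamma$-a.e.\ $x$. Since $j_r,k_r\ll a_r\ll\sfP_r\otimes\gamma$ for a.e.\ $r$, and since $\sfP_0$ and $\sfP_t$ are regular, dominated convergence as $l\to\infty$ gives
\[
\int\langle\phi_m(u_\nu),\gamma\rangle\,\dd(\sfP_t-\sfP_0)=\int_0^t\!\int\ell_m(u_\nu(x))\,\dd(j_r-k_r)\,\dd r.
\]
Here $\xi=\log u_\nu(x)$ and $|\ell_m(u_\nu)|\le|\xi|$. Letting $m\to\infty$ and using \eqref{eq:diff}, we obtain \eqref{eq:chain} and hence \eqref{eq:balance}. The choice $t=T$ is allowed because $\calI_\infty<\infty$, and it gives $\calI_\infty=\int_0^T\calL\,\dd t$.

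\emph{Uniqueness.} Let $\calI_\infty=0$. Then $\calL=0$, that is $\sfJ_r^\pm=\vartheta^\pm_{\sfP_r}$, for a.e.\ $r$. We use the classical duality argument for continuity equations, cf.\ \cite[Section 8.1]{AGS}. Let $c^l$ be the $\gamma^{\otimes2}$-average of $c$ on each product of two cells of $\calA_l$, and zero on null products. Then \eqref{eq:cl} holds by martingale convergence. Let $V^l$ and $G^l$ be the corresponding field and flow. Under $G^l$, the cell masses $(y_A)_{A\in\calA_l}$ solve the closed polynomial system
\[
\dot y_A=(\gamma(A)-y_A)\sum_{A'\in\calA_l}c^l|_{A\times A'}\;y_{A'}.
\]

Fix $t$ and $l_0$, and let $F$ be a $C_c^\infty$ function of $(\nu(A))_{A\in\calA_{l_0}}$. For $l\ge l_0$, the function $F_r:=F\circ G^l_{t-r}$ is smooth in $r\in[0,t]$ and in the cell masses of $\calA_l$. It satisfies
\[
\partial_rF_r(\nu)+\big\langle\grad F_r(\nu,\cdot),V^l[\nu]\big\rangle=0.
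\]
By \eqref{eq:stab} with $c'=c''=c^l$, we have $|\grad F_r|\le C'_K$ on $\{\|\nu\|\le2K\}$, uniformly in $l$ and $r$. Also $\|V[\nu]-V^l[\nu]\|\le e_l(\nu)$. Testing with $\chi_KF_r$, where $\chi_K$ is the cut-off from the proof of Lemma \ref{lm:mass}, we find
\[
\Big|\int\chi_KF\,\dd\sfP_t-\int\chi_K\,(F\circ G^l_t)\,\dd\sfP_0\Big|\le\frac{\|F\|_\infty\|\rho''\|_\infty}K\,\omega(T)+C'_K\int_0^t\!\int_{\|\nu\|\le2K}e_l\,\dd\sfP_r\,\dd r.
\]
As $l\to\infty$, the last term vanishes by regularity, and $\|G_t^l\nu-G_t\nu\|\to0$ for $\sfP_0$-a.e.\ $\nu$ by \eqref{eq:stab}. Letting $K\to\infty$ afterwards gives $\int F\,\dd\sfP_t=\int F\circ G_t\,\dd\sfP_0$. So the cell masses of each partition have the same joint law under $\sfP_t$ and $(G_t)_\#\sfP_0$, and the two measures agree.
\end{proof}

\subsection{Convergence of solutions and propagation of chaos}

The remaining deductions follow \cite{SS} and \cite[Section 5]{HT}.

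\begin{proof}[Proof of Theorem \ref{thm:sol}]
By Theorem \ref{thm:main}, every subsequence has a further subsequence converging to a curve that starts from $\bar\sfP$ and has $\calI_\infty\le0$. By Theorem \ref{thm:li}, any such curve has $\calI_\infty=0$ and equals $(\sfP,\vartheta^\pm_\sfP)$. This proves existence, uniqueness, and convergence of the whole sequence.

By Theorem \ref{thm:main}(i) and \eqref{eq:E}, $\calF_\infty(\sfP_t)\le\liminf_n\calF_n(\sfP^n_t)<\infty$. The balance \eqref{eq:balance} thus holds at time $t$, with $\calL=0$, for all $n\le\infty$. Applying \eqref{eq:liRD} on $[0,t]$, we obtain
\[
\limsup_{n\to\infty}\calF_n(\sfP^n_t)\le\calF_\infty(\bar\sfP)-\int_0^t(\calR_\infty+\calD_\infty)\,\dd r=\calF_\infty(\sfP_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
By \eqref{eq:flow}, $C^{-1}\gamma\le G_t\nu_0\le C\gamma$ for all $t$. In view of Theorem \ref{thm:sol}, it suffices to prove the following equivalence and apply it at times $0$ and $t$: if $\sfP^n\to\delta_\mu$, where $\mu=u\gamma$ and $\log u$ is bounded, then
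\[
\tfrac1n\Ent(\sfP^n|\Pi_{n,\mu})\to0\quad\Longleftrightarrow\quad2\calF_n(\sfP^n)\to\Ent(\mu|\gamma).
\]
Either condition bounds the first moments for large $n$. This is \eqref{eq:moment}, with $\mu$ in place of $\gamma$ for the first condition. By \eqref{eq:density},
\[
\tfrac1n\Ent(\sfP^n|\Pi_{n,\mu})=2\calF_n(\sfP^n)-\int\langle\log u,\nu\rangle\,\dd\sfP^n+\|\mu\|-\|\gamma\|+o(1).
\]
So $E:=\limsup_n\calF_n(\sfP^n)$ is finite in either case. It remains to show that $\int\langle f,\nu\rangle\,\dd\sfP^n\to\langle f,\mu\rangle$ for every bounded Borel $f$.

Taking $f_1=\beta>0$ in \eqref{eq:one} gives $\limsup_n\int(\|\nu\|-K)^+\,\dd\sfP^n\le2E/\beta$ for $K\ge e^\beta\|\gamma\|/\beta$. Since $\beta$ is arbitrary, the claim follows for continuous $f$ by truncating $\langle f,\nu\rangle$. For general $f$, choose uniformly bounded continuous $f^l\to f$ $\gamma$-a.e. Then \eqref{eq:one} with $f_1=\beta|f-f^l|$ gives
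\[
\limsup_{l\to\infty}\limsup_{n\to\infty}\int\langle|f-f^l|,\nu\rangle\,\dd\sfP^n\le\frac{2E}\beta.
\]
Letting $\beta\to\infty$ and using $\langle f^l,\mu\rangle\to\langle f,\mu\rangle$ completes the proof.
\end{proof}

\appendix

\section{The dissipation potential alone}\label{s:app}

Every jump changes the parity of the number of particles. Fixing the parity costs almost no free energy, but it makes the geometric mean of the expected fluxes vanish.

\begin{thm}\label{thm:counter}
Suppose that $\bar c:=\langle c,\gamma^{\otimes2}\rangle>0$. Then there are curves satisfying the hypotheses of Theorem \ref{thm:main}(iii) and (iv) such that, at all times,
\[
\calR_n=0,\qquad\calD_n\to2\bar c,\qquad\calR_\infty=2\bar c,\qquad\calD_\infty=0.
\]
For these curves $\lim_n\int_0^T(\calR_n+\alpha\calD_n)\,\dd t<\int_0^T(\calR_\infty+\alpha\calD_\infty)\,\dd t$ for every $\alpha\in[0,1)$. In particular, \eqref{eq:liR} fails.
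\end{thm}

\begin{proof}
Let $\sfP^n$ be $\Pi_n$ conditioned on the particle number $N=n\|\nu\|$ being even. This event has probability $(\cosh(n\|\gamma\|)-1)/(e^{n\|\gamma\|}-1)\to\frac12$, so the densities $\dd\sfP^n/\dd\Pi_n$ are uniformly bounded. Since $\Pi_n\to\delta_\gamma$, we get $\sfP^n\to\delta_\gamma$ and $\calF_n(\sfP^n)\to0=\calF_\infty(\delta_\gamma)$.

The constant curves $\sfP^n_t:=\sfP^n$ with zero fluxes belong to $\CE_n$. They converge to the constant curve $\delta_\gamma$ with zero fluxes. The measure $a^n$ is carried by even configurations and $b^n$ by odd ones, so $\sqrt{a^nb^n}=0$. By \eqref{eq:RD}, $\calR_n=0$ and
\[
\calD_n=\|a^n\|+\|b^n\|=\bar c\int\Big(\frac N{n\|\gamma\|}+\frac{N(N-1)}{n^2\|\gamma\|^2}\Big)\dd\sfP^n=\bar c\,\frac{\sinh(n\|\gamma\|)+\cosh(n\|\gamma\|)}{\cosh(n\|\gamma\|)-1}\to2\bar c.
\]
Hence $\calI_n\to2\bar cT$, and \eqref{eq:bounds} holds. For the limit curve, $a=b=\delta_\gamma\otimes(c_\gamma\gamma)$ has mass $\bar c$. Therefore $\calD_\infty=0$ and $\calR_\infty=2\Ent(0|a)=2\bar c$.
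\end{proof}

The failure can only occur when the limiting fluxes are small. The condition below holds in particular if $\sfJ_t^\pm=\vartheta^\pm_{\sfP_t}$, because $a+b\ge2\sqrt{ab}$.

\begin{lm}\label{lm:Rtrue}
In Theorem \ref{thm:main}(iii), suppose also that $\sfJ^+_t+\sfJ_t^-\ge2\sqrt{\vartheta^+_{\sfP_t}\vartheta^-_{\sfP_t}}$ for a.e.\ $t$. Then \eqref{eq:liR} holds.
\end{lm}

\begin{proof}
We use the notation from the proof of Theorem \ref{thm:main}(iii). For every $\lambda>0$ we have $2\sqrt{\mathbf a^n\mathbf b^n}\le\lambda\mathbf a^n+\lambda^{-1}\mathbf b^n$. We may therefore pass to a subsequence that attains the limit inferior and along which $\sqrt{\mathbf a^n\mathbf b^n}$ has a vague limit $\theta$. Passing to the limit in this inequality and minimizing over rational $\lambda$ gives $\theta\le\sqrt{\mathbf a\mathbf b}\le(\mathbf j+\mathbf k)/2$.

For numbers $j,k\ge0$, the function $s\mapsto\phi(j|s)+\phi(k|s)$ is non-increasing on $[0,(j+k)/2]$. Together with \eqref{eq:dual}, this yields
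\[
\liminf_{n\to\infty}\int_0^T\calR_n\,\dd t\ge\Ent(\mathbf j|\theta)+\Ent(\mathbf k|\theta)\ge\Ent(\mathbf j|\sqrt{\mathbf a\mathbf b})+\Ent(\mathbf k|\sqrt{\mathbf a\mathbf b})=\int_0^T\calR_\infty\,\dd t.\qedhere
\]
\end{proof}

\end{document}
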